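\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcounter{stmt}[section]
\renewcommand{\thestmt}{\thesection.\arabic{stmt}}
\newcommand{\stmt}[1]{\par\bigskip\refstepcounter{stmt}\noindent{\bf #1 \thestmt:\ }}
\newcommand{\pf}[1]{\par\medskip{\bf #1:}\ }
\newcommand{\qed}{\ \hbox{\vrule width 5pt height 5pt depth 0pt}\par\bigskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gt}{\mathfrak t}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
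\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\Teich}{\operatorname{\sf Teich}}
\newcommand{\Mon}{\operatorname{\sf Mon}}

\begin{document}

\begin{center}
{\LARGE\bf Mapping class group\\[1mm] and the monodromy\\[2mm] of Calabi--Yau manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\hspace{0.03\linewidth}
\begin{minipage}[t]{0.88\linewidth}
{\bf Abstract}\\
{\bf The Torelli group} of a closed manifold consists of the mapping classes acting trivially on cohomology. Verbitsky proved that the Torelli group of a hyperk\"ahler manifold permutes the components of its Teichm\"uller space with finite stabilizers. We show that for Calabi--Yau manifolds every finitely generated nilpotent group is a subquotient of such a stabilizer. Using rational projective manifolds, we realize every finitely generated torsion-free nilpotent group as a subgroup. With Sullivan's theorem, this determines the torsion-free subgroups of Torelli groups of simply connected K\"ahler manifolds of dimension at least three. We also find a Calabi--Yau threefold whose Torelli group is infinite and whose monodromy group has finite index in the mapping class group.
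\end{minipage}}

\tableofcontents

\bigskip

In what follows, a ``Calabi--Yau manifold'' is a simply connected projective manifold of dimension $m\geq 3$ with trivial canonical bundle and $H^i(\cO)=0$ for $0<i<m$.

\section{The Torelli group and the monodromy group}

Let $M$ be a closed oriented manifold and $\Gamma(M)$ its {\bf mapping class group}, the group of isotopy classes of orientation-preserving diffeomorphisms. {\bf The Torelli group} $\cT(M)$ is the kernel of the action of $\Gamma(M)$ on $H^*(M,\Z)$. We use the following part of Sullivan's description of $\Gamma(M)$.

\stmt{Theorem}\label{sullivan}
(\cite[Theorem 13.3]{Su}; see also \cite[Section 6]{H2})
If $M$ is simply connected and $\dim_\R M\geq 5$, then $\cT(M)$ maps with finite kernel onto a finitely generated torsion-free nilpotent group.

\stmt{Definition}
Let $\Teich$ be the space of complex structures of K\"ahler type on $M$, compatible with the orientation, modulo isotopy. Denote by $\Teich^I$ the connected component of a point $I$. {\bf The monodromy group} $\Mon_I\subset\Gamma(M)$ is the stabilizer of $\Teich^I$. We write
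\[ \cT_I:=\cT(M)\cap \Mon_I. \]

By Ehresmann's theorem, a smooth projective family over a connected manifold $S$ with fiber $(M,I)$ gives a homomorphism $\mu_M:\pi_1(S)\arrow\Mon_I$. Thus $\cT_I$ contains the part of the monodromy which cohomology does not see.

For an irreducible hyperk\"ahler manifold, $\cT_I$ is finite (\cite[Theorem 3.1]{V2}), and the period map is generically injective on $\Teich^I$ (\cite{V1}). The Torelli group itself can be infinite. Kreck and Su proved this for the generalized Kummer fourfold and for the quintic threefold (\cite{KS1}), and Hain gave further examples (\cite{H2}). The invariants of Torelli groups of threefolds used in these papers take values in abelian groups. Hain also showed that the monodromy of the family of quintics meets the Torelli group in a finite group, and so has infinite index (\cite[Theorems 3 and 4]{H2} and their proofs). In this respect the quintic behaves like a hyperk\"ahler manifold.

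Our main result is that Calabi--Yau manifolds in general behave in the opposite way.

\stmt{Theorem}\label{main}
For every finitely generated nilpotent group $N$ there is a Calabi--Yau manifold $(M,I)$ such that $N$ is a quotient of a subgroup of $\cT_I$. This subgroup lies in the monodromy of a smooth projective family over a smooth quasi-projective base.

\stmt{Corollary}\label{period}
For every $c\geq1$ there is a Calabi--Yau manifold $(M,I)$ such that
\begin{description}
\item[(i)] no finite index subgroup of $\cT_I$ is nilpotent of class less than $c$;
\item[(ii)] every non-empty fiber of the period map on $\Teich^I$ is infinite. Here the period map records the Hodge decomposition of all of $H^*(M,\C)$.
\end{description}

\pf{Proof}
Apply Theorem \ref{main} to a torsion-free group $N$ of class $c$. Its finite index subgroups have class $c$, which gives (i). In particular, $\cT_I$ is infinite.

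The period map is constant on the orbits of $\cT_I$. An element of $\cT_I$ fixing $J\in\Teich^I$ is represented by an automorphism of $(M,J)$ which fixes a K\"ahler class, and hence its Ricci-flat metric. The isometry group of this metric is finite because $b_1(M)=0$. Therefore all orbits are infinite.\qed

If the canonical bundle is not required to be trivial, subquotients can be replaced by subgroups.

\stmt{Theorem}\label{embed}
For a torsion-free group $N$ the following are equivalent.
\begin{description}
\item[(i)] $N$ is finitely generated and nilpotent.
\item[(ii)] $N$ embeds in the Torelli group of a simply connected compact K\"ahler manifold of complex dimension at least 3.
\item[(iii)] $N$ embeds in $\cT_I$ for a rational projective manifold $(M,I)$ of complex dimension at least 3.
\end{description}

Finally, the monodromy can contain almost all of an infinite Torelli group, already in dimension three.

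\stmt{Theorem}\label{threefold}
Let $(M,I)$ be a general intersection of the Grassmannian $\Gr(2,5)\subset\PP^9$ with two hyperplanes and a cubic. Then $M$ is a Calabi--Yau threefold, $\cT(M)$ is infinite, and $\Mon_I$ has finite index in $\Gamma(M)$. In particular, $\Teich^I$ has only finitely many translates under $\Gamma(M)$.

\stmt{Remark}
Theorems \ref{main} and \ref{embed} rest on Proposition \ref{key}, which recovers the monodromy on nilpotent quotients of a surface group from a simply connected manifold. It has two predecessors. Carlson, Clemens and Morgan related $\pi_3$ of simply connected projective manifolds to Abel--Jacobi invariants (\cite{CCM}). Babenko--Taimanov and Rudyak--Tralle moved Massey products into blow-ups by multiplying them with a Thom class (\cite{BT}, \cite{RT}). We apply the second idea to Chen's flat connection.

\section{Thom forms and the mapping class group of a surface}

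Let $C$ be a compact Riemann surface, $\pi=\pi_1(C,c)$, and $\gm\subset\R[\pi]$ the augmentation ideal. Fix $n\geq 1$ and put $A:=\R[\pi]/\gm^{n+1}$.

\stmt{Definition}
A mapping class $\varphi\in\Gamma(C)$ is {\bf $n$-inner} if it acts on $A$ as conjugation by a unit. This does not depend on the choice of a representative of $\varphi$ fixing $c$.

\bigskip

Chen's theorem on power series connections (\cite{Ch}), together with the formality of $C$ (\cite{DGMS}), gives the following. There is an algebra grading $A=\bigoplus_{i=0}^nA^i$ with $A^0=\R$, and a 1-form
\begin{equation}\label{flat}
\omega=\sum_{i=1}^n\omega_i,\qquad \omega_i\in\Omega^1(C)\otimes A^i,\qquad d\omega+\omega\wedge\omega=0,
\end{equation}
whose holonomy is the tautological homomorphism $\pi\arrow A^\times$. The holonomy along a loop $\gamma$ is the value at $t=1$ of the solution of $\dot g=g\,\omega(\dot\gamma)$, $g(0)=1$.

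\stmt{Proposition}\label{key}
Let $X$ be a closed manifold and $Y\subset X$ a closed submanifold with oriented normal bundle $\nu$ of real rank $2k>0$. Let $B$ be a closed connected manifold, and let
\[ C\times B\stackrel j\arrow Y\stackrel p\arrow C \]
be smooth maps whose composition is the projection. Denote by $e\in H^{2k}(B,\R)$ the Euler class of $j^*\nu$ on $\{c\}\times B$, and assume that $e^n\neq0$. Suppose that $\varphi\in\Gamma(C)$ is such that $j$ and $j\circ(\varphi\times\id)$ are homotopic as maps to $X$. Then $\varphi$ is $n$-inner.

\pf{Proof. Step 1}
We replace $\omega$ by a form on $X$. Extend $p$ to a tubular neighborhood of $Y$, and let $u$ be a closed $2k$-form, compactly supported in this neighborhood, which represents the Thom class. Put
\[ \theta:=\sum_{i=1}^nu^i\wedge p^*\omega_i. \]
Each term contains $u$, so $\theta$ extends by zero to an odd $A$-valued form on $X$. Since $u$ is closed and even, multiplying the $A^i$-component of \eqref{flat} by $u^i$ gives
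\begin{equation}\label{MC}
d\theta+\theta\wedge\theta=0.
\end{equation}
For $z\in C$, let $j_z:=j(z,\cdot):B\arrow X$. The map $p\circ j_z$ is constant, hence $j_z^*\theta=0$.

\pf{Step 2}
We construct a homomorphism
\[ \hol:\ \pi_1(\Map(B,X),j_c)\arrow R^\times,\qquad R:=\bigoplus_{i=0}^nH^{2ki}(B,\R)\otimes A^i. \]
Represent a loop by a smooth map $\Phi:[0,1]\times B\arrow X$, and write $\Phi^*\theta=\alpha_t+dt\wedge\beta_t$. Here $\alpha_t$ is an odd and $\beta_t$ an even $A$-valued form on $B$, and $\alpha_0=\alpha_1=0$. The $dt$-component of \eqref{MC} reads
\[ \dot\alpha=d\beta+\alpha\beta-\beta\alpha. \]
Let $g_t$ be the even $A$-valued form on $B$ with $\dot g=g\beta$ and $g_0=1$. Then
\[ \frac d{dt}(dg-g\alpha)=(dg-g\alpha)\beta. \]
Therefore $dg_t=g_t\alpha_t$ for all $t$, and $g_1$ is closed. The $A^i$-components of $\beta_t$ and $g_t$ are forms of degree $2ki$. So the class $\hol(\Phi):=[g_1]$ lies in $R$, and its $A^0$-component is 1.

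This class is multiplicative under concatenation of loops. To check homotopy invariance, view a based homotopy of loops as one loop of maps $B\times[0,1]\arrow X$. The same construction gives a closed form on $B\times[0,1]$, and its restrictions to the two ends are cohomologous.

\pf{Step 3}
Define an algebra homomorphism $\Delta:A\arrow R$ by $\Delta(a)=e^i\otimes a$ for $a\in A^i$. For $\gamma\in\pi$, consider the loop $t\mapsto j_{\gamma(t)}$. For this loop $\alpha_t=0$ and
\[ \beta_t=\sum_i(j_{\gamma(t)}^*u)^i\,\omega_i(\dot\gamma(t)). \]
All $g_t$ are closed, and $j_{\gamma(t)}^*u$ represents $e$. The classes $[g_t]$ therefore satisfy $\frac d{dt}[g]=[g]\,\Delta(\omega(\dot\gamma))$, and $\hol$ takes the value $\Delta(\gamma)$ on this loop.

Choose a representative of $\varphi$ fixing $c$. By assumption, the maps $z\mapsto j_z$ and $z\mapsto j_{\varphi(z)}$ from $C$ to $\Map(B,X)$ are freely homotopic. Hence they induce conjugate homomorphisms on $\pi$. Applying $\hol$ and extending linearly, we find $g\in R$, with $A^0$-component 1, such that
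\begin{equation}\label{conj}
g\,\Delta(a)=\Delta(\varphi_*a)\,g\qquad\text{for all }a\in A.
\end{equation}

\pf{Step 4}
Choose a linear functional $\lambda$ on $H^{2kn}(B,\R)$ with $\lambda(e^n)=1$, and define $\Lambda:R\arrow A$ by
\[ \Lambda(b\otimes a):=\lambda(e^{n-i}b)\,a,\qquad b\in H^{2ki}(B,\R),\ a\in A^i. \]
Then $\Lambda(g\Delta(a))=\Lambda(g)a$ and $\Lambda(\Delta(a)g)=a\Lambda(g)$, as one checks on homogeneous elements. Now \eqref{conj} gives $\Lambda(g)\,a=(\varphi_*a)\,\Lambda(g)$. The element $\Lambda(g)$ has $A^0$-component 1, so it is a unit.\qed

Next we produce mapping classes which are not $n$-inner. Let $F=\langle x,y\rangle$ be a free group and $F=F_1\supset F_2\supset\dots$ its lower central series. {\bf The Magnus expansion} $x\mapsto1+\mathsf x$, $y\mapsto1+\mathsf y$ maps $F$ to power series in non-commuting variables. An element lies in $F_n$ if and only if its expansion has no terms of degrees $1,\dots,n-1$. The same holds for free groups of any finite rank (\cite[Chapter 5]{MKS}). We also use that a homogeneous non-commutative polynomial of positive degree which commutes with two distinct variables is zero.

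\stmt{Lemma}\label{push}
Let $C$ have genus at least 3. There are a group $\cH$, a homomorphism $\push:\cH\arrow\cT(C)$ and a surjection $w:\cH\arrow F$ such that $w(\eta)\in F_n$ whenever $\push(\eta)$ is $n$-inner.

\pf{Proof}
We use the classical handle-pushing maps. Write $C=C'\#T^2$, with $c\in C'$ outside the disc along which the sum is taken. Let $\cH$ be the fundamental group of the unit tangent bundle of $C'\setminus\{c\}$. Dragging the disc along $\eta\in\cH$, and extending by the identity over the handle, defines $\push(\eta)\in\Gamma(C)$.

Collapse the separating circle. On $\pi_1(C'\vee T^2)=\pi_1(C')*\Z^2$, the map $\push(\eta)$ fixes the first factor and conjugates the second by the image of $\eta$ in $\pi_1(C')$. In particular, $\push(\eta)\in\cT(C)$. As $C'$ has genus at least 2, there is a surjection $\pi_1(C')\arrow F$, and this defines $w$. On the quotient $F*\langle t\rangle$ of $\pi$, the map $\push(\eta)$ acts by
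\[ x\mapsto x,\qquad y\mapsto y,\qquad t\mapsto w(\eta)\,t\,w(\eta)^{-1}. \]

Suppose that $\push(\eta)$ is $n$-inner. Then it acts on $\R\langle\mathsf x,\mathsf y,\mathsf t\rangle/(\text{degree}>n)$ as conjugation by a unit $v$. Since $v$ commutes with $\mathsf x$ and $\mathsf y$, it has no terms of degrees $1,\dots,n-1$, and so it is central. Thus the expansion of $w(\eta)$ commutes with $\mathsf t$ in this algebra. It involves only $\mathsf x$ and $\mathsf y$, so it has no terms of degrees $1,\dots,n-1$.\qed

\section{Calabi--Yau manifolds with nilpotent monodromy}

We need a Fano manifold to which Proposition \ref{key} applies. Ours is a Grassmannian version of the Cayley trick. The device of adding linear equations to make it Fano comes from \cite{KKLL}.

Fix $n\geq2$. Let $q:=2n$, choose an odd number $k\geq3q+2$, and put $r:=k+q$. Let $f(x_0,x_1,x_2)$ be the equation of a smooth plane quartic. On $P:=\PP^{r+1}$, consider the bundle and the section
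\[ E:=\cO(4)\oplus\cO(1)^{\oplus(r-1)},\qquad s:=(f,x_3,\dots,x_{r+1}). \]
The section $s$ vanishes transversally along the quartic $C$, a curve of genus 3.

Let $G\arrow P$ be the Grassmann bundle of $k$-dimensional subspaces of $E$, with tautological sequence $0\to W\to E\to Q\to0$. Define
\[ X:=\{(z,W_z)\in G\ :\ s(z)\in W_z\},\qquad Y:=G|_C\subset X, \]
and let $p:Y\arrow C$ be the projection. Fix a subspace $\C^{k+n}\subset\C^{r-1}$, put $B:=\Gr(k,k+n)$, and define
\[ j:\ C\times B\arrow Y,\qquad j(z,W_0):=(z,\ W_0\otimes\cO(1)_z). \]

\stmt{Claim}\label{fano}
\begin{description}
\item[(i)] $X$ is a connected manifold of dimension $m+1$, where $m:=k(q+1)$ is odd.
\item[(ii)] The data $X,Y,B,p,j$ satisfy the assumptions of Proposition \ref{key}.
\item[(iii)] $-K_X=3L+L'$, with $L$ very ample and $L'$ globally generated.
\item[(iv)] Every smooth $M\in|-K_X|$ is a Calabi--Yau manifold, and $j$ is homotopic in $X$ to a map with values in $M$.
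\end{description}

\pf{Proof}
The set $X$ is the zero locus of the image of $s$ in $Q$. This section is transversal. Where $s(z)\neq0$, its derivative along the fiber of $G$ is, up to sign, the evaluation $\Hom(W_z,Q_z)\arrow Q_z$ at $s(z)$. Where $s(z)=0$, its derivative is induced by the surjections $T_zP\arrow E_z\arrow Q_z$. So $X$ is smooth of dimension $(r+1)+kq-q=m+1$. The submanifold $Y$ has codimension $k$, and $X\setminus Y$ is a Grassmann bundle over $P\setminus C$. This proves (i).

Along $Y$, the normal bundles of $Y$ and $X$ in $G$ are $E$ and $Q$. Hence the normal bundle of $Y$ in $X$ is $W$, and $e$ is the top Chern class of the tautological subbundle on $B$. Up to sign, this is the class of the set of subspaces lying in a given hyperplane. Therefore $\pm e^n$ is the class of a point, which proves (ii).

Let $H$ be the pullback of $\cO(1)$ and $D:=\det Q-qH$. Since $E(-1)$ is globally generated, so is $D$, and its sections embed each fiber of $G\arrow P$. Thus $L:=D+H$ is very ample. We have $\det E=(r+3)H$, and adjunction gives
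\begin{align*}
-K_X&=(r+2)H+(r\det Q-q\det E)-\det Q\\
&=(r-1)D+(r+2-4q)H.
\end{align*}
Both coefficients are at least 4, which proves (iii).

By (iii), $X$ is Fano, so it is simply connected and $H^i(X,\cO)=0$ for $i>0$. Adjunction and the Lefschetz hyperplane theorem show that $M$ is Calabi--Yau and that $\pi_i(X,M)=0$ for $i\leq m$. Since $\dim_\R(C\times B)=2kn+2\leq m$, the map $j$ can be deformed into $M$.\qed

\pf{Proof of Theorem \ref{main}. Step 1}
Choose $n$ for the group $N$ as in Lemma \ref{free} below. Let $U$ be the space of equations $f$ of smooth quartics. The manifolds $X_f$ form a smooth projective family over $U$. By Kodaira vanishing, the spaces $H^0(X_f,-K_{X_f})$ form a vector bundle over $U$. Let $S$ be the Zariski open subset of its total space given by the sections with smooth zero divisor. It carries smooth families with fibers $C$, $X$ and $M$. Put $\Pi:=\pi_1(S)$, and consider
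\[ \mu_C:\Pi\arrow\Gamma(C),\qquad\mu_M:\Pi\arrow\Mon_I\subset\Gamma(M). \]

The homomorphism $\mu_C$ is surjective. Indeed, $\Pi$ surjects onto the fundamental group of the total space, which is $\pi_1(U)$. The group $\pi_1(U)$ surjects onto $\Gamma(C)$, because the non-hyperelliptic locus in the Teichm\"uller space of genus 3 is connected, and every isomorphism of smooth quartics is induced by the connected group $GL(3,\C)$.

\pf{Step 2}
We show that $\mu_M(\gamma)=1$ implies that $\mu_C(\gamma)$ is $n$-inner. Ehresmann's theorem along $\gamma$ gives diffeomorphisms $\psi_t:(X,M)\arrow(X_t,M_t)$ and $\varphi_t:C\arrow C_t$. The maps $j_t:C_t\times B\arrow X_t$ vary continuously. The homotopy $\psi_t^{-1}\circ j_t\circ(\varphi_t\times\id)$ therefore shows that
\[ \psi_1\circ j\simeq j\circ(\varphi_1\times\id). \]
By Claim \ref{fano} (iv), $j$ is homotopic to a map $j'$ with values in $M$. If $\psi_1|_M$ is homotopic to the identity, then $\psi_1\circ j\simeq\psi_1\circ j'\simeq j'\simeq j$. Proposition \ref{key} now applies to $\varphi_1$.

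\pf{Step 3}
We show that the normal subgroup $\Pi_0:=\mu_C^{-1}(\cT(C))$ acts trivially on $H^*(X,\Q)$. It acts trivially on $H^*(C)$ and $H^*(P)$. By the Gysin sequence, all its composition factors on $H^*(P\setminus C,\Q)$ are trivial. The same holds for the Grassmann bundles $Y\arrow C$ and $X\setminus Y\arrow P\setminus C$, by the Leray--Hirsch theorem applied to the Chern classes of $Q$. The Gysin sequence of $Y\subset X$ then gives the same conclusion for $H^*(X,\Q)$.

By Deligne's theorem (\cite[Th\'eor\`eme 4.2.6]{De}), $\Pi$ acts semisimply on $H^*(X,\Q)$. Hence so does its normal subgroup $\Pi_0$, and this action is trivial.

\pf{Step 4}
Let $K\subset\Pi_0$ be the kernel of the action on $H^*(M,\Z)$. We show that $\mu_C(K)$ has finite index in $\cT(C)$. It suffices to treat the kernel of the action on $H^*(M,\Q)$, which contains $K$ with finite index.

By the Lefschetz theorems, $H^i(M,\Q)=H^i(X,\Q)$ for $i<m$, and $H^m(M,\Q)=H^m(X,\Q)\oplus V$, where $V$ is the vanishing cohomology. By Step 3 and Poincar\'e duality, an element of $\Pi_0$ acting trivially on $V$ acts trivially on $H^*(M,\Q)$.

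The group $\Pi$ acts on $V$ through $\Sp(V_\Z)$, where $V_\Z$ is the vanishing lattice. Let $\Pi_1\subset\ker\mu_C$ be the subgroup given by the loops along which $f$ is constant. By Claim \ref{fano} (i), (iii) and Lemma \ref{janssen} below, the image of $\Pi_1$ has finite index in $\Sp(V_\Z)$. So for every $\gamma$ in a finite index subgroup of $\Pi_0$ there is $\gamma_1\in\Pi_1$ such that $\gamma\gamma_1$ acts trivially on $V$. Since $\mu_C(\gamma\gamma_1)=\mu_C(\gamma)$ and $\mu_C(\Pi_0)=\cT(C)$, the assertion follows.

\pf{Step 5}
In the notation of Lemma \ref{push}, put
\[ K':=\{(\gamma,\eta)\in K\times\cH\ :\ \mu_C(\gamma)=\push(\eta)\}. \]
By Step 4, the homomorphism $K'\arrow F/F_n$ taking $(\gamma,\eta)$ to $w(\eta)$ has image of finite index. By Step 2 and Lemma \ref{push}, it is trivial on the kernel of the homomorphism $K'\arrow\cT_I$ taking $(\gamma,\eta)$ to $\mu_M(\gamma)$. Therefore a subgroup of $\mu_M(K)\subset\cT_I$ surjects onto a finite index subgroup of $F/F_n$. Lemma \ref{free} finishes the proof.\qed

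The next lemma is a standard use of Janssen's theorem, in the manner of \cite{Be}.

\stmt{Lemma}\label{janssen}
Let $X$ be a projective manifold of even dimension $m+1\geq4$, let $L$ be very ample and $L'$ globally generated, and let $M\in|3L+L'|$ be smooth. Let $V_\Z$ be the kernel of $H_m(M,\Z)\arrow H_m(X,\Z)$, modulo torsion. Then $V_\Z\neq0$, and the monodromy of the smooth members of $|3L+L'|$ has finite index in $\Sp(V_\Z)$. If $V_\Z$ is unimodular, the monodromy contains $-1$.

\pf{Proof}
The intersection form on $V_\Z$ is non-degenerate. The vanishing cycles generate $V_\Z$, they form one monodromy orbit up to sign, and their transvections generate the monodromy (\cite[Chapters 2 and 3]{Vo}). Suppose that two vanishing cycles have intersection number $\pm1$. Their transvections generate $SL(2,\Z)$ on their span, so the vanishing cycles, taken with both signs, form a single orbit. Under these conditions, Janssen's theorem (\cite[Theorem 2.5]{Ja}) says that the monodromy contains every isometry acting trivially on $V_\Z^*/2V_\Z$. This implies all the assertions.

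It remains to find two such cycles. Choose a point $o\in X$ and local coordinates $z_i=\ell_i/\ell_0$ centered at $o$, with $\ell_i\in H^0(L)$. Multiply the section $\ell_0(\ell_1^2+\dots+\ell_m^2)$, and the cubes of all sections of $L$ vanishing at $o$, by the sections of $L'$. These products span a linear system whose only base point is $o$. Its general member $\sigma$ is smooth outside $o$. At $o$, its quadratic part is a non-zero multiple of $z_1^2+\dots+z_m^2$, and the coefficient of $z_{m+1}^3$ is non-zero. So $o$ is a singularity of type $A_2$. The versal deformation $\sigma+az_{m+1}+b$ is realized in $|3L+L'|$, and it gives two vanishing cycles with intersection number $\pm1$.\qed

\stmt{Lemma}\label{free}
Let $N$ be a nilpotent group of class at most $c$ with $d$ generators, and let $n>cd$. Then every finite index subgroup of $F/F_n$ has a subgroup which surjects onto $N$.

\pf{Proof}
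The given subgroup contains $x^l$ and $y^l$ for some $l>0$. Put $w_1:=x^l$ and $w_{i+1}:=[w_i,y^l]$. The leading term of the Magnus expansion of $w_i-1$ is $l^i[\dots[\mathsf x,\mathsf y],\dots,\mathsf y]$, of degree $i$. Its lexicographically first monomial is $\mathsf x\mathsf y^{i-1}$. Hence these leading terms freely generate an associative subalgebra.

Let $v$ be an element of the free group on $d$ generators which is not in the $(c+1)$-st term of the lower central series. Give the $i$-th Magnus variable weight $i$. The lowest weight part of $v-1$ has weight at most $cd$, and it stays non-zero when the leading terms above are substituted for the variables. Thus $v(w_1,\dots,w_d)\notin F_n$. So the subgroup of $F/F_n$ generated by $w_1,\dots,w_d$ surjects onto the free nilpotent group of class $c$ and rank $d$, and hence onto $N$.\qed

\section{Nilpotent subgroups of the Torelli group}

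To get an embedding, we need relations in the monodromy group. They come from the Torelli group of a surface $C$ of large genus $g$.

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi$, and use the same letters for their classes in $H:=H_1(C,\Q)$. Let $\gt$ be the rational Malcev Lie algebra of $\cT(C)$, and $\gt_i$ the graded quotients of its lower central series. They are representations of $\Sp(H)$. We use three known results.

\begin{description}
\item[(a)] (Johnson, \cite{Jo}.) The group $\cT(C)$ is finitely generated, and $\gt_1=\Lambda^3H/H$. The outer action on $\pi$ gives a Lie homomorphism $\tau$ from $\bigoplus\gt_i$ to the outer derivations of the graded Lie algebra of $\pi$. In degree one, $\tau(u\wedge v\wedge w)$ is represented by
\[ x\mapsto(x\cdot u)[v,w]+(x\cdot v)[w,u]+(x\cdot w)[u,v]. \]
\item[(b)] (Hain, \cite{H1}.) The Lie algebra $\gt$ is isomorphic to $\prod_i\gt_i$, by a map inducing the identity on graded quotients. This holds over $\Q$, since the lower central series is the weight filtration of a rational mixed Hodge structure compatible with the bracket.
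\item[(c)] (\cite{H1}, \cite{MSS}; see \cite{KRW} for all degrees.) For large $g$ and $i\leq3$, the kernel of $\tau$ on $\gt_i$ is a trivial representation of $\Sp(H)$.
\end{description}

\pf{Proof of Theorem \ref{embed}. Step 1}
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{sullivan}. Every finitely generated torsion-free nilpotent group embeds in a group $U_d(\Z)$ of upper unitriangular $d\times d$ matrices (\cite[Chapter 5]{Se}). So it remains to prove (iii) for $N=U_d(\Z)$, $d\geq3$.

Take $g>d$ large. Embed $C$ in $\PP^r$ by a complete pluricanonical system, with $r\geq d+3$, and let $M$ be the blow-up of $\PP^r$ along $C$. This construction gives a $\Gamma(C)$-equivariant family over the contractible Teichm\"uller space of $C$, and hence a homomorphism $\mu:\Gamma(C)\arrow\Mon_I$. By the formula for the cohomology of a blow-up, $\Theta:=\mu(\cT(C))$ lies in $\cT_I$.

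Let $Y\arrow C$ be the exceptional divisor. As a smooth complex bundle, the normal bundle of $C$ has a trivial summand of rank $r-2\geq d+1$. This gives a fiberwise linear embedding $j:C\times\PP^d\arrow Y$, for which $-e$ is the hyperplane class and $e^d\neq0$. Any two such embeddings given by $(d+1)$-frames are homotopic, because the Stiefel manifold of $(d+1)$-frames in $\C^{r-1}$ is 2-connected. Transporting a frame along a path in the Teichm\"uller space, we get $\mu(\varphi)\circ j\simeq j\circ(\varphi\times\id)$. By Proposition \ref{key}, every element of $\ker\mu$ is $d$-inner.

Put $A:=\R[\pi]/\gm^{d+1}$. Let $O$ be the group of automorphisms of $A$ which are trivial on $\gm/\gm^2$, modulo inner automorphisms. It is a unipotent real algebraic group. We have shown that $\cT(C)\arrow O$ factors through $\Theta$. By Theorem \ref{sullivan}, $\Theta$ maps with finite kernel onto a finitely generated torsion-free nilpotent group $\bar\Theta$. Since $O$ is torsion-free, the map factors through $\bar\Theta$. We obtain Lie algebra homomorphisms
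\begin{equation}\label{lie}
\gt\arrow\mathfrak l\arrow\operatorname{Lie}O,
\end{equation}
where $\mathfrak l$ is the rational Malcev Lie algebra of $\bar\Theta$.

\pf{Step 2}
We map the Lie algebra $\mathfrak u_d$ of $U_d(\Q)$ to $\gt$. Let $\varepsilon_i$ be the weight of $a_i$ for the diagonal torus of $\Sp(H)$. Call $\sum|n_i|$ the {\bf size} of a weight $\sum n_i\varepsilon_i$. The space $\tau(\gt_i)$ is a subquotient of $H^{\otimes(i+2)}$. By (c), the weights of $\gt_2$ have size at most 4, and those of $\gt_3$ have size at most 5.

For $1\leq i<d$, the element
\[ \xi_i:=b_i\wedge a_{i+1}\wedge a_g\in\gt_1 \]
has weight $-\varepsilon_i+\varepsilon_{i+1}+\varepsilon_g$. If $|i-l|\geq2$, the weight of $[\xi_i,\xi_l]$ has size 6. If $|i-l|=1$, the weight of $[\xi_i,[\xi_i,\xi_l]]$ has size 7. So all these brackets vanish. They are Serre's defining relations for $\mathfrak u_d$. Using (b), we get a homomorphism $\mathfrak u_d\arrow\gt$ taking the elementary matrix $E_{i,i+1}$ to $\xi_i$.

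\pf{Step 3}
We show that the composition $\mathfrak u_d\arrow\operatorname{Lie}O$ is injective. Every non-zero ideal of $\mathfrak u_d$ contains $E_{1,d}$, so it suffices to treat this element.

Put $\mathsf a_l:=a_l-1\in A$. By (a), the image of $\xi_i$ is represented by a derivation $\delta_i$ of $A$ which raises the $\gm$-adic filtration by one and satisfies
\[ \delta_i(\mathsf a_i)\equiv[\mathsf a_{i+1},\mathsf a_g],\qquad \delta_i(\mathsf a_l)\equiv0\ \ (l\neq i)\pmod{\gm^3}. \]
The image of $\pm E_{1,d}$ is represented by $\delta:=[\delta_{d-1},[\dots,[\delta_2,\delta_1]\dots]]$. Since $\gm^{d+1}=0$ in $A$, induction on the length of this bracket gives
\[ \delta(\mathsf a_1)=[\dots[[\mathsf a_d,\mathsf a_g],\mathsf a_g],\dots,\mathsf a_g],\qquad\delta(\mathsf a_l)=0\ \ (l\neq1), \]
with $d-1$ copies of $\mathsf a_g$.

Suppose that $\delta=[v,\cdot]$ for some $v\in A$. Sending all $b_l$ to 1 maps $A$ onto the truncated free algebra $\R\langle\mathsf a_1,\dots,\mathsf a_g\rangle/(\text{degree}>d)$. The image of $v$ commutes with $\mathsf a_2$ and $\mathsf a_g$. So it has no terms of degrees $1,\dots,d-1$, and it is central. But the image of $\delta(\mathsf a_1)$ is non-zero. Hence $\delta$ is not inner.

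\pf{Step 4}
By \eqref{lie} and Step 3, $\mathfrak u_d$ embeds in $\mathfrak l$. So $U_d(\Q)$ embeds in the rational Malcev completion of $\bar\Theta$. The group $\Theta$ is finitely generated and virtually nilpotent. It therefore has a torsion-free subgroup $\Theta'$ of finite index, which we identify with its image in $\bar\Theta$. Every element of the completion has a positive power in $\Theta'$. Thus $\Theta'$ contains all the matrices $1+lE_{i,i+1}$ for some $l>0$. The group they generate is conjugate to $U_d(\Z)$ by a diagonal matrix.\qed

\section{Monodromy groups of finite index}

Let $M$ be a simply connected projective threefold with $b_2=1$ and ample class $h$. Then $p_1(M)=a_0h^2$ for some $a_0\in\Q$. For $\psi\in\cT(M)$, the class $h$ extends uniquely to a class $\bar h$ on the mapping torus $M_\psi$. {\bf The distortion} of $\psi$ is
\[ \operatorname{dist}(\psi):=p_1(M_\psi)-a_0\bar h^2\in\ker\big(H^4(M_\psi,\Q)\to H^4(M,\Q)\big)=H^3(M,\Q). \]
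Kreck and Su proved that the distortion is a homomorphism with finite kernel, whose image is a lattice of full rank (\cite{KS1}, \cite{KS2}; see \cite[Theorem 3]{H2}). The ``only if'' part of the next theorem is Hain's argument for hypersurfaces in projective space.

\stmt{Theorem}\label{criterion}
Let $Z$ be a simply connected projective fourfold with $b_2(Z)=1$ and $H_3(Z,\Z)=0$. Let $L$ be very ample, $h:=c_1(L)$, and let $M\in|dL|$ be smooth, with $d\geq3$. Then $\cT(M)$ is infinite. The monodromy of the smooth members of $|dL|$ has finite index in $\Gamma(M)$ if and only if $p_1(Z)$ is not a multiple of $h^2$ in $H^4(Z,\Q)$.

\pf{Proof. Step 1}
Let $\Pi$ be the fundamental group of the space of sections of $dL$ with smooth zero divisor. The threefold $M$ is simply connected with $b_2=1$. Its vanishing lattice $V_\Z$ is $H_3(M,\Z)$ modulo torsion, which is unimodular. By Lemma \ref{janssen}, $V:=H^3(M,\Q)$ is non-zero, and the image of $\Pi$ in $\Sp(V_\Z)$ has finite index and contains $-1$. In particular, $\cT(M)$ is infinite.

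Since $b_2=1$, the map $\Gamma(M)/\cT(M)\arrow\Sp(V_\Z)$ has finite kernel. By the theorem of Kreck and Su, $\mu_M(\Pi)$ has finite index in $\Gamma(M)$ if and only if the distortions of the elements of $\mu_M(\Pi)\cap\cT(M)$ span $V$.

\pf{Step 2}
Choose $a\in\Q$ such that $\alpha:=p_1(Z)-ah^2$ restricts to zero on $M$. There is an exact sequence of $\Pi$-modules
\[ 0\arrow V\arrow H^4(Z,M;\Q)\arrow H^4(Z,\Q)\arrow H^4(M,\Q). \]
A lift $\tilde\alpha\in H^4(Z,M;\Q)$ of $\alpha$ gives a cocycle $\kappa(\gamma):=\gamma\tilde\alpha-\tilde\alpha\in V$.

Suppose that $\gamma\in\Pi$ fixes $z\in H_3(M,\Q)$. Moving $z$ along $\gamma$ and closing up by a chain in $M$ gives {\bf the tube class} $t(\gamma,z)\in H_4(Z,\Q)/H_4(M,\Q)$. If $b\in H_4(Z,M;\Q)$ has boundary $z$, then $\gamma b-b=\pm t(\gamma,z)$. Therefore
\begin{equation}\label{tube}
\langle\kappa(\gamma),z\rangle=\pm\langle\alpha,t(\gamma,z)\rangle.
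\end{equation}

Now let $\psi=\mu_M(\gamma)$ lie in $\cT(M)$, and let $\iota:M_\psi\arrow Z$ be the natural map. The quotient of $\iota^*TZ$ by the vertical tangent bundle is $\iota^*(dL)$. Hence $p_1(M_\psi)=\iota^*(p_1(Z)-d^2h^2)$, and $\operatorname{dist}(\psi)=\iota^*\alpha$. By \eqref{tube},
\[ \operatorname{dist}(\psi)=\pm\kappa(\gamma). \]
If $\alpha=0$, all these distortions vanish, and the index is infinite.

\pf{Step 3}
Assume that $\alpha\neq0$. Schnell proved that the tube classes span $H_4(Z,\Q)/H_4(M,\Q)$ whenever the vanishing cohomology is non-zero (\cite[Theorem 1]{Sc}). By \eqref{tube}, $\langle\kappa(\gamma),z\rangle\neq0$ for some $\gamma$ and some $z$ fixed by $\gamma$. So $\kappa$ is not a coboundary.

Let $K$ be the kernel of the action of $\Pi$ on $V$. If $\kappa$ vanished on $K$, it would descend to $\Pi/K$. This group contains the central element $-1$, so we would have $2\kappa(\gamma)=\kappa(-1)-\gamma\kappa(-1)$, a coboundary. Hence $\kappa|_K$ is a non-zero homomorphism.

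This homomorphism is $\Pi$-equivariant and $V$ is irreducible, so $\kappa(K)$ spans $V$. The same holds for the finite index subgroup of $K$ which acts trivially on $H^*(M,\Z)$. By Steps 1 and 2, the index is finite.\qed

\pf{Proof of Theorem \ref{threefold}}
Let $Z$ be a smooth intersection of $\Gr(2,5)$ with two hyperplanes. By the Lefschetz theorem, it satisfies the assumptions of Theorem \ref{criterion}. Since $-K_Z=3h$, a smooth cubic section $M$ is a Calabi--Yau threefold.

Let $W$ and $Q$ be the tautological subbundle and quotient bundle on $\Gr(2,5)$, and put $\sigma:=c_2(W)$. From $T\Gr(2,5)=W^*\otimes Q$ we get $p_1(\Gr(2,5))=3h^2-2\sigma$. Hence
\[ p_1(Z)=h^2-2\sigma. \]
On $Z$ we have $h^4=5$, $h^2\sigma=2$ and $\sigma^2=1$, these being the degrees of $\Gr(2,5)$, $\Gr(2,4)$ and $\Gr(2,3)$. The Gram determinant is 1, so $h^2$ and $\sigma$ are linearly independent. Theorem \ref{criterion} applies.\qed

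\stmt{Remark}
Two points are left open. For Calabi--Yau manifolds we obtain subquotients, and we do not know whether the manifold in Theorem \ref{embed} (iii) can be chosen Calabi--Yau. Also, Theorem \ref{threefold} counts the components in the $\Gamma(M)$-orbit of $\Teich^I$. It says nothing about other deformation classes that the same smooth manifold might carry.

{\small
\begin{thebibliography}{DGMS}

\bibitem[BT]{BT} I. K. Babenko, I. A. Taimanov, {\em On nonformal simply connected symplectic manifolds}, Siberian Math. J. 41 (2000).

\bibitem[Be]{Be} A. Beauville, {\em Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986.

\bibitem[CCM]{CCM} J. Carlson, H. Clemens, J. Morgan, {\em On the mixed Hodge structure associated to $\pi_3$ of a simply connected complex projective manifold}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

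\bibitem[Ch]{Ch} K.-T. Chen, {\em Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).

\bibitem[De]{De} P. Deligne, {\em Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, {\em Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

\bibitem[H1]{H1} R. Hain, {\em Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem[H2]{H2} R. Hain, {\em Mapping class groups of simply connected K\"ahler manifolds}, arXiv:2304.01410.

\bibitem[Ja]{Ja} W. A. M. Janssen, {\em Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983), 115--133.

\bibitem[Jo]{Jo} D. Johnson, {\em The structure of the Torelli group}, I, Ann. of Math. 118 (1983); III, Topology 24 (1985).

\bibitem[KKLL]{KKLL} Y.-H. Kiem, I.-K. Kim, H. Lee, K.-S. Lee, {\em All complete intersection varieties are Fano visitors}, Adv. Math. 311 (2017).

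\bibitem[KRW]{KRW} A. Kupers, O. Randal-Williams, {\em On the Torelli Lie algebra}, Forum Math. Pi 11 (2023).

\bibitem[KS1]{KS1} M. Kreck, Y. Su, {\em Finiteness and infiniteness results for Torelli groups of (hyper-)K\"ahler manifolds}, arXiv:1907.05693.

\bibitem[KS2]{KS2} M. Kreck, Y. Su, {\em Mapping class group of manifolds which look like the product of two spheres}, preprint.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass, D. Solitar, {\em Combinatorial group theory}, Interscience, 1966.

\bibitem[MSS]{MSS} S. Morita, T. Sakasai, M. Suzuki, {\em Torelli group, Johnson kernel, and invariants of homology spheres}, Quantum Topol. 11 (2020).

\bibitem[RT]{RT} Yu. Rudyak, A. Tralle, {\em On Thom spaces, Massey products and non-formal symplectic manifolds}, arXiv:math/9907035.

\bibitem[Sc]{Sc} C. Schnell, {\em Primitive cohomology and the tube mapping}, Math. Z. 268 (2011).

\bibitem[Se]{Se} D. Segal, {\em Polycyclic groups}, Cambridge University Press, 1983.

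\bibitem[Su]{Su} D. Sullivan, {\em Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem[V1]{V1} M. Verbitsky, {\em Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013).

\bibitem[V2]{V2} M. Verbitsky, {\em Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds: an erratum}, arXiv preprint, 2019.

\bibitem[Vo]{Vo} C. Voisin, {\em Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}
}

\end{document}
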